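\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\conv}{{\downarrow}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}

\begin{document}

\title[Finding an element outside a proper subgroup]{Finding an element outside
a proper subgroup, and precomplete equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
(1) There is a torsion-free hyperbolic group in which no algorithm can find,
from finitely many generators of a proper subgroup, an element outside that
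subgroup. This answers a question of Shpilrain. (2) The subgroups can be
obtained by adjoining one element to a fixed subgroup, and equality between them
is a precomplete computably enumerable equivalence relation. (3) An oracle
solves the search problem for these subgroups if and only if it computes a
diagonally noncomputable function.
\end{abstract}

\maketitle

\section{Introduction}

In a \emph{search problem} one is promised that an object with a certain
property exists, and is asked to produce one. Many search problems of group
theory, such as finding a conjugator for two conjugate elements, can be solved
by exhaustion, because a correct answer can be verified in finite time. This
method is not available when the answer has to lie \emph{outside} a computably
enumerable (c.e.) set. In his 2010 survey of the subject,
Shpilrain~\cite[Problem~2]{Shpilrain} asked:

\begin{quote}
Is there a general procedure to produce an element that does not belong to a
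given (finitely generated) proper subgroup of a given finitely presented group,
provided such elements exist?
\end{quote}

The closest earlier work is by Chiodo~\cite{Chiodo}, who raised the question for
the trivial subgroup; see also \cite[Problem~(A6)]{BMS}. He showed
\cite[Theorem~4.2]{Chiodo} that no procedure exists if the length of the output
is bounded by a constant. Without a bound the procedure has much more freedom.
For instance, if the subgroup together with one further element generates the
group, then such an element can be found by exhaustion, and it is a correct
answer. Chiodo noticed in this way that his problem would be solvable if every
finitely generated (f.g.) perfect group were the normal closure of one element.
This possibility, the subject of the Wiegold problem, was ruled out only
recently by Chen and Lodha~\cite{ChenLodha}.

Among the related decision problems, Rips~\cite{Rips} showed that membership in
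a f.g.\ subgroup of a hyperbolic group can be undecidable. Baumslag, Miller and
Short~\cite{BaumslagMillerShort} did the same for the problem of whether a
finite set generates the group. These results do not answer Shpilrain's
question, since the procedure is told that the subgroup is proper, and may choose
which element to return. To our knowledge the question has remained open.

We answer it in the negative. It will be enough to consider one fixed group,
and subgroups in which a single generator varies.

\begin{defn}\label{def:main}
Let $G$ be a finitely presented (f.p.) group and let $L$ be a f.g.\ subgroup.
For words $u,w$ in the generators of $G$, let
\[
u\sim_L w \Leftrightarrow \la L,u\ra=\la L,w\ra .
\]
An \emph{escape function} for $(G,L)$ is a function $\alpha$ from words to words
such that $\alpha(w)\notin\la L,w\ra$ for every word $w$.
\end{defn}

In Theorem~\ref{thm:hyperbolic} we construct a torsion-free hyperbolic group
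with a f.g.\ subgroup $L$ such that all the subgroups $\la L,w\ra$ are proper,
and $\sim_L$ is precomplete. Precompleteness is the property of an equivalence
relation that underlies the Recursion Theorem. Its familiar examples come from
the $\lambda$-calculus and from arithmetic~\cite{Visser}. In
Theorem~\ref{thm:dnc} we deduce that the oracles computing an escape function
are exactly the ones computing a diagonally noncomputable function. The answer
to Shpilrain's question, Corollary~\ref{cor:shpilrain}, follows.

The main obstacle is one of self-reference. One would like to run a proposed
algorithm, and then put its output into the subgroup by means of c.e.\ relations.
To make the presentation finite one applies an embedding theorem of Higman type.
But this adds generators, which the algorithm is free to use in its output. We
overcome the obstacle in Theorem~\ref{thm:ring}, by constructing a finitely
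presented ring in which such relations can be imposed on expressions in
\emph{all} the generators.

Chiodo's problem for the trivial subgroup is not settled here.
Corollary~\ref{cor:kernel} gives a relative version of the negative answer that
he conjectured, and we end with some open questions.

\section{Background and preliminary results}

\subsection*{Group theory}
We write ${}^{g}h=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. Words over a finite
generating set are identified with natural numbers by an effective bijection,
and a word also stands for the element it represents. The choice of the
generating set is immaterial, since words can be translated effectively.

Rings are associative with $1$, and ring homomorphisms preserve $1$. We write $I$
for an identity matrix and $E_{ij}$ for a matrix unit. The \emph{Steinberg
group} $\St_n(R)$ of a ring $R$ has generators $x_{ij}(r)$, where $r\in R$ and
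$1\le i\ne j\le n$, and relations
\begin{align*}
x_{ij}(r)x_{ij}(s)&=x_{ij}(r+s),\\
[x_{ij}(r),x_{kl}(s)]&=1 &&\text{if } j\ne k \text{ and } i\ne l,\\
[x_{ij}(r),x_{jk}(s)]&=x_{ik}(rs) &&\text{if } i\ne k.
\end{align*}
If $S$ generates the ring $R$ and $1\in S$, then the $x_{ij}(a)$ with $a\in S$
generate $\St_n(R)$. Indeed, the relations effectively convert a polynomial
expression for $r$ into a word for $x_{ij}(r)$. We will use the following two
results.

\begin{thm}[{Krsti\'c and McCool \cite[Theorem~3]{KrsticMcCool}}]\label{thm:KM}
If $R$ is a f.p.\ ring and $n\ge4$, then $\St_n(R)$ is a f.p.\ group.
\end{thm}

\begin{thm}[Rips \cite{Rips}]\label{thm:Rips}
For every f.p.\ group $G$ there are a torsion-free hyperbolic group $H$ and an
epimorphism $H\to G$ with f.g.\ kernel.
\end{thm}

\subsection*{Precomplete equivalence relations}
Our notation for computability follows \cite{Soare}. In particular
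$(\phi_e)_{e\in\omega}$ lists the partial computable functions, and computable
functions are total. A c.e.\ equivalence relation on $\omega$ is called a
\emph{ceer}. The relation $\sim_L$ is a ceer, because membership in a f.g.\
subgroup of a f.p.\ group is c.e., uniformly in the generators of the subgroup.

\begin{defn}\label{def:precomplete}
An equivalence relation $\sim$ on $\omega$ is \emph{precomplete} if for every
partial computable function $\psi$ there is a computable function $f$ such that
\[
\psi(x)\conv\ \Rightarrow\ f(x)\sim\psi(x).
\]
One says that $f$ \emph{totalizes} $\psi$ modulo $\sim$.
\end{defn}

The notion comes from the theory of numberings of Mal'cev and Ershov; see
\cite{BarendregtTerwijn} for an account. A function $g\colon\omega\to\omega$ is
\emph{diagonally noncomputable} (DNC) if $g(e)\ne\phi_e(e)$ whenever
$\phi_e(e)\conv$. Clearly no such function is computable.

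\subsection*{Algebras}
Throughout, $K$ is the field with two elements, and an \emph{algebra} is a
$K$-algebra. Thus a f.p.\ algebra is also a f.p.\ ring. As inputs or outputs of
algorithms, elements of a f.g.\ algebra are given by polynomials in the
generators.

The analogue for algebras of the Higman Embedding Theorem is due to
Belyaev~\cite{Belyaev}. We need the version that preserves $1$.

\begin{thm}[{Bahturin and Olshanskii \cite[Theorem~13]{BahturinOlshanskii}}]
\label{thm:Belyaev}
Every f.g.\ algebra with a c.e.\ set of defining relations embeds, preserving
$1$, into a f.p.\ algebra.
\end{thm}

To keep our subgroups proper, we will have to know that a certain free module of
rank $5$ cannot be generated by four elements. For this we use Bergman's theorem
that the $m$-th matrix reduction of a nonzero algebra is an $(m-1)$-fir; see
\cite{BergmanCoproducts} and \cite[Chapter~2]{Cohn}. We state it in the form
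needed below, and include a proof, by way of Cohn's weak algorithm, for the
reader's convenience.

\begin{lem}[Bergman]\label{lem:fir}
Let $M$ be a nonzero algebra and let $m\ge2$. There are a nonzero algebra $D$
and a homomorphism $M\to\Mat_m(D)$ with the following property.
\begin{enumerate}
\item[$(*)$] Let $r<m$, and let $X,Y$ be matrices over $D$, with $r$ columns and
$r$ rows respectively, such that $XY=0$. Then there is $U\in\GL_r(D)$ such that,
for each $j\le r$, column $j$ of $XU$ or row $j$ of $U^{-1}Y$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Extend $1$ to a basis $\{1\}\sqcup B$ of $M$, and take the free algebra on
letters $y_{ij}$, where $y\in B$ and $1\le i,j\le m$. Let $[1]=I$ and
$[y]=(y_{ij})$ for $y\in B$, and extend $[\,\cdot\,]$ linearly to $M$. Put
$\rho(y,z)=[y][z]-[yz]$. Let $D$ be the quotient of the free algebra by the ideal
generated by the entries of the matrices $\rho(y,z)$ with $y,z\in B$. Since
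$\rho$ is bilinear and vanishes when an argument is $1$, the map $y\mapsto[y]$
is a homomorphism $M\to\Mat_m(D)$.

Well-order the letters so that $y_{ik}<y_{il}$ for $k<l$, and order words first
by length and then lexicographically. The leading word of $\rho(y,z)_{ij}$ is
$y_{im}z_{mj}$. So the only ambiguities, in the sense of the Diamond
Lemma~\cite[Theorem~1.2]{BergmanDiamond}, are the words $y_{im}z_{mm}w_{mj}$.
The $(i,j)$ entry of the identity
\[
\rho(y,z)[w]-[y]\rho(z,w)=\rho(y,zw)-\rho(yz,w)
\]
expresses $\rho(y,z)_{im}w_{mj}-y_{im}\rho(z,w)_{mj}$ as a sum of multiples of
relators, each with leading word smaller than $y_{im}z_{mm}w_{mj}$. By the
Diamond Lemma, the words with no subword $y_{im}z_{mj}$ form a basis of $D$. In
particular $D\ne0$.

Filter $D$ by word length, and let $\bar D=\bigoplus_d\bar D_d$ be the associated
graded algebra. It has the same words as a basis, and so it is defined by the
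relations $\sum_k y_{ik}z_{kj}=0$. These relations never change the first or the
last subscript of a word. Let $d,e\ge1$. Separating the last subscript in the
first case, and the first subscript in the second case, we can write
\[
\bar D_d=A\otimes K^m,\qquad \bar D_e=K^m\otimes A'
\]
for suitable vector spaces $A,A'$. The kernel of the multiplication map
$\bar D_d\otimes\bar D_e\to\bar D_{d+e}$ is spanned by the relations at the
junction. Thus it equals $A\otimes\varepsilon\otimes A'$, where
$\varepsilon=\sum_k\varepsilon_k\otimes\varepsilon_k$ and
$\varepsilon_1,\dots,\varepsilon_m$ is the standard basis of $K^m$.

\smallskip
\noindent\emph{Claim.} Suppose that $\sum_{j=1}^r a_jb_j=0$ in $\bar D$, where
$1\le r<m$, the $a_j,b_j$ are nonzero and homogeneous, and $\deg a_j+\deg b_j=N$
for all $j$. Then some $b_j$ is a left linear combination of the others.
\smallskip

Let $e=\max_j\deg b_j$ and $d=N-e$. If $d=0$ then some $a_j$ is a nonzero
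scalar. If $e=0$ then all $b_j$ are nonzero scalars, and $r\ge2$. In both cases
the claim is clear, so let $d,e\ge1$.

Let $J$ be the degree $e$ part of the left ideal generated by the $b_j$ of degree
less than $e$. It is spanned by products $ub_j$ with $u$ a nonempty word, whose
first subscript is arbitrary. Hence $J=K^m\otimes J'$ for a subspace $J'$ of
$A'$. If $\deg b_j<e$ then $a_jb_j\in\bar D_dJ$. Therefore the tensor
\[
\sum_{\deg b_j=e}a_j\otimes(b_j+J)\ \in\ (A\otimes K^m)\otimes(K^m\otimes A'/J')
\]
lies in $A\otimes\varepsilon\otimes A'/J'$. An element of this subspace can be
written as $\sum_{h=1}^s p_h\otimes\varepsilon\otimes q_h$, with the $p_h$
linearly independent and the $q_h$ linearly independent, and then its tensor
rank is $sm$. Our tensor has rank at most $r<m$, so it is zero. As the $a_j$ are
nonzero, the $b_j$ of degree $e$ are linearly dependent modulo $J$. This proves
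the claim.

We prove $(*)$ first when $Y$ is a single column. Choose $U$ so as to minimize
the sum of $1+\deg b$ over the nonzero entries $b$ of $U^{-1}Y$. These entries
are left linearly independent over $D$. Otherwise the claim would apply to the
terms of highest degree in a dependence relation, and elementary row operations
would lower the sum. Since $(XU)(U^{-1}Y)=0$, the corresponding columns of $XU$
are zero.

For arbitrary $Y$, choose $U$ so that $XU$ has as many zero columns as possible.
Delete these columns, and the corresponding rows of $U^{-1}Y$. The remaining
matrices satisfy $X'Y'=0$. If $Y'$ had a nonzero column, the previous case would
yield a further zero column. Hence $Y'=0$.
\end{proof}

We write $D[[t]]$ and $D((t))$ for the algebras of power series and of Laurent
series over $D$ in a central variable $t$. The next proof is a simple instance of
Cohn's inertia arguments~\cite[Chapter~2]{Cohn}.

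\begin{lem}\label{lem:rank}
Let $D\ne0$ satisfy $(*)$, and let $r<m$. Over $D((t))$, the identity matrix of
size $r+1$ is not the product of an $(r+1)\times r$ matrix and an
$r\times(r+1)$ matrix.
\end{lem}

\begin{proof}
Otherwise, on clearing denominators, we have matrices $X,Y$ of these sizes over
$D[[t]]$ with $XY=t^cI$ and $c\ge0$. Take such an equation with $r$ least, and
then with $c$ least. Clearly $r\ge1$. Let $X_0,Y_0$ be the constant terms of
$X,Y$.

Suppose $c>0$. Then $X_0Y_0=0$. By $(*)$, after replacing $X,Y$ with
$XU,U^{-1}Y$, for each $j$ we have that column $j$ of $X$ or row $j$ of $Y$ is
divisible by $t$. For each $j$ divide one of the two by $t$. The new product is
$t^{c-1}I$, contrary to the choice of $c$.

So $c=0$ and $X_0Y_0=I$. Let $X'$ consist of the first $r$ rows of $X_0$, let
$Y'$ consist of the first $r$ columns of $Y_0$, and let $b$ be the last column of
$Y_0$. Then $b\ne0$ and $X'b=0$, so by $(*)$ some $X'U$ has a zero column. But
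$(X'U)(U^{-1}Y')$ is the identity matrix of size $r$. Deleting the zero column
and the corresponding row, we contradict the choice of $r$.
\end{proof}

\section{A finitely presented algebra with a totalization property}

We construct a f.p.\ algebra $R$ over which every partial computable sequence of
matrices can be totalized, up to powers of a central unit $t$. First, in
Lemma~\ref{lem:machine}, we obtain a f.p.\ algebra $M$ that records the outputs
of all computations as polynomials in certain elements $b_i$. Then we adjoin a
matrix $P$ that turns left multiplication by $b_i$ into right multiplication by
$t$ times the $i$-th generator. The list of generators includes those of $M$, and
also $P$ itself. The factor $t$ makes these circular equations solvable in power
series.

Identify $\omega$ effectively with the set of homogeneous polynomials over $K$ in
noncommuting variables $X_1,X_2,\dots$.

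\begin{lem}\label{lem:machine}
There is a nonzero f.p.\ algebra $M$ with computable sequences of elements
$(a_i)_{i\in\omega}$, $(b_i)_{i\in\omega}$ and $(\lambda_e)_{e\in\omega}$ such
that
\begin{gather}
b_ia_i=1,\qquad b_ia_j=0\quad(i\ne j),\label{eq:ab}\\
\lambda_e=b_0\,f(b_1,b_2,\dots)\quad\text{whenever }\phi_e(e)\conv=f.
\label{eq:lambda}
\end{gather}
\end{lem}

\begin{proof}
In the free algebra on $u,v,u',v',z$ put
\[
a_i=v^iu,\qquad b_i=u'(v')^i,\qquad \lambda_e=za_e .
\]
Let $M_0$ be the quotient by the c.e.\ set of relations \eqref{eq:ab} and
\eqref{eq:lambda}.

To see that $M_0\ne0$, we let it act on the vector space with basis
$(\xi_n)_{n\in\omega}$. Put $u\xi_n=\xi_{2n}$ and $v\xi_n=\xi_{2n+1}$. Let $u'$
and $v'$ undo these maps, and send the remaining basis vectors to $0$. Then
$a_i\xi_n=\xi_{2^i(2n+1)-1}$, so each basis vector equals $a_i\xi_n$ for a unique
pair $(i,n)$, and \eqref{eq:ab} holds. We may therefore define
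\[
z(a_e\xi_n)=
\begin{cases}
b_0f(b_1,b_2,\dots)\xi_n&\text{if }\phi_e(e)\conv=f,\\
0&\text{if $\phi_e(e)$ is undefined.}
\end{cases}
\]
Then \eqref{eq:lambda} holds as well.

By Theorem~\ref{thm:Belyaev}, embed $M_0$ into a f.p.\ algebra $M$. The five
generators of $M_0$ become fixed polynomials in the generators of $M$, so the
three sequences remain computable.
\end{proof}

\begin{thm}\label{thm:ring}
There is a f.p.\ algebra $R$ with a central unit $t$ such that the following
hold.
\begin{enumerate}
\item For every partial computable function $\psi$ from $\omega$ to $\Mat_5(R)$
there is a computable function $C$ from $\omega$ to $\Mat_5(R)$ such that
\[
\psi(x)\conv\ \Rightarrow\ (\exists n)\,[\,C(x)=t^n\psi(x)\,].
\]
\item Let $v_k=(1,t^k,t^{2k},t^{3k},t^{4k})$ for $k\in\omega$. A left submodule
of $R^5$ that is generated by four elements contains $v_k$ for at most four
values of $k$.
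\end{enumerate}
\end{thm}

\begin{proof}
Fix a finite presentation of the algebra $M$ of Lemma~\ref{lem:machine}, with
generators $y_1,\dots,y_q$. The generators of $R$ are $t$, $t^{-1}$, and the
entries of $5\times5$ matrices of indeterminates $Y_1,\dots,Y_q,P$. Let
$Z_1,\dots,Z_d$ be the list of matrices
\[
I,\quad tI,\quad E_{ij}\ (1\le i,j\le5),\quad Y_1,\dots,Y_q,\quad P.
\]
There are three finite groups of relations, where matrix equations are read
entry by entry. The first says that $t$ commutes with all generators and has
inverse $t^{-1}$. The second says that $Y_1,\dots,Y_q$ satisfy the defining
relations of $M$. It provides a homomorphism $M\to\Mat_5(R)$, and we keep the
names $a_i,b_i,\lambda_e$ for the images of these elements. The third group is
\begin{equation}\label{eq:read}
b_0P=I,\qquad b_iP=tPZ_i\quad(1\le i\le d).
\end{equation}

(1) Repeated use of \eqref{eq:read} gives
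\[
b_0b_{i_1}\cdots b_{i_\ell}P=t^\ell Z_{i_1}\cdots Z_{i_\ell}
\qquad(1\le i_1,\dots,i_\ell\le d).
\]
So if $\phi_e(e)$ converges to a homogeneous polynomial $f$ of degree $\ell$ in
$X_1,\dots,X_d$, then by \eqref{eq:lambda}
\begin{equation}\label{eq:output}
\lambda_eP=t^\ell f(Z_1,\dots,Z_d).
\end{equation}

Given $A\in\Mat_5(R)$, we can effectively find $k\ge0$ and a homogeneous
polynomial $f_A$ with
\[
t^kA=f_A(Z_1,\dots,Z_d).
\]
Indeed, if $r$ is the $(i,j)$ entry of one of the matrices $Z$ in our list, then
$rI=\sum_hE_{hi}ZE_{jh}$. For $k$ large enough, the entries of $t^kA$ are
polynomials in such elements $r$. Hence $t^kA$ is a polynomial in
$Z_1,\dots,Z_d$. Multiplying its monomials by suitable powers of $Z_1=I$ makes it
homogeneous.

By the $s$-$m$-$n$ Theorem there is a computable function $e(x)$ such that
$\phi_{e(x)}(e(x))=f_{\psi(x)}$ whenever $\psi(x)\conv$. Let
$C(x)=\lambda_{e(x)}P$. This function is total and computable. If
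$\psi(x)\conv$, then \eqref{eq:output} gives $C(x)=t^{\ell+k}\psi(x)$ for the
corresponding $\ell$ and $k$.

(2) Apply Lemma~\ref{lem:fir} to $M$ with $m=5$, obtaining $D$. We define a
homomorphism $R\to D((t))$. It sends $t$ to $t$, and $Y_j$ to the image of $y_j$
in $\Mat_5(D)$. This determines the images of $a_i$, $b_i$ and
$Z_1,\dots,Z_{d-1}$, for which we again keep the same names. It remains to choose
the image of $P=Z_d$. For $Q\in\Mat_5(D[[t]])$ let
\[
\Phi(Q)=a_0+t\sum_{i=1}^{d-1}a_iQZ_i+t\,a_dQ^2 .
\]
If $Q\equiv Q'\pmod{t^n}$, then $\Phi(Q)\equiv\Phi(Q')\pmod{t^{n+1}}$. So the
iterates $\Phi^n(0)$ converge $t$-adically to a matrix $Q$ with $Q=\Phi(Q)$.
Multiplying this equation on the left by $b_0,\dots,b_d$ and using
\eqref{eq:ab}, we obtain
\[
b_0Q=I,\qquad b_iQ=tQZ_i\quad(1\le i<d),\qquad b_dQ=tQ^2 .
\]
Thus all relations of $R$ hold when $P$ is sent to $Q$.

Now suppose that the submodule generated by the rows of a $4\times5$ matrix $Y$
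over $R$ contains $v_k$ for five distinct values of $k$. Let $W$ be the matrix
with these five rows. Then $W=XY$ for some $5\times4$ matrix $X$. Map this
equation to $D((t))$. There $W$ becomes a Vandermonde matrix in five distinct
elements of the subfield $K((t))$, and so it is invertible. Hence
$I=(W^{-1}X)Y$, contrary to Lemma~\ref{lem:rank}.
\end{proof}

\section{A hyperbolic group with a precomplete family of subgroups}

We now pass from submodules to subgroups. Let $R$ be as in
Theorem~\ref{thm:ring}, let $\Gamma=\St_4(R)$, and let $V$ be the additive group
of $4\times5$ matrices over $R$. The group $\Gamma$ acts on $V$, with $x_{ij}(r)$
acting as left multiplication by $I+rE_{ij}$. Put
\[
G=V\rtimes\Gamma .
\]
We first check that $G$ is finitely presented. Next we show that the subgroups
$\la\Gamma,w\ra$ correspond to the submodules of $R^5$ with four generators.
Finally we pull these subgroups back to a hyperbolic group.

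\begin{lem}\label{lem:fp}
The group $G$ is finitely presented.
\end{lem}

\begin{proof}
Let $S$ be a finite generating set of $R$ containing $1$. By
Theorem~\ref{thm:KM}, $\Gamma$ is f.p. Let $G^*$ be the f.p.\ group obtained from
$\Gamma$ by adding generators $z_{ic}$, for $1\le i\le4$ and $1\le c\le5$, and the
relations
\begin{align}
[z_{ic},z_{jc'}]&=1,\label{eq:G1}\\
[x_{kl}(a),z_{ic}]&=1\qquad(l\ne i,\ a\in S),\label{eq:G2}\\
[x_{ij}(1),z_{jc}]&=z_{ic}.\label{eq:G3}
\end{align}
There is a homomorphism $G^*\to G$ that fixes $\Gamma$ and sends $z_{ic}$ to
$E_{ic}\in V$. We construct its inverse.

First, \eqref{eq:G2} holds for all $a\in R$. For, with $i,c$ fixed, the elements
$a$ for which it holds for all $k$ and all $l\ne i$ are closed under addition.
They are also closed under multiplication, because
$x_{kl}(rs)=[x_{kj}(r),x_{jl}(s)]$ for $j\notin\{i,k,l\}$.

We omit the subscript $c$ when it is fixed. Let $i,j,k$ be distinct. Conjugate
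the equation ${}^{x_{jk}(1)}z_k=z_jz_k$ by $x_{ij}(r)$. Since
$x_{ij}(r)x_{jk}(1)=x_{ik}(r)x_{jk}(1)x_{ij}(r)$, the result is
\[
z_j\,[x_{ik}(r),z_k]\,z_k=[x_{ij}(r),z_j]\,z_jz_k .
\]
As $z_j$ commutes with $x_{ik}(r)$ and with $z_k$, the two commutators are equal.
So we may define
\[
z_{ic}(r)=[x_{ij}(r),z_{jc}]
\]
using any $j\ne i$. By \eqref{eq:G3}, $z_{ic}(1)=z_{ic}$. These elements have the
following properties.
\begin{enumerate}
\item $z_{ic}(r)$ commutes with $x_{kl}(s)$ if $l\ne i$. To see this, use
$j\notin\{i,k,l\}$ in the definition.
\item $z_{ic}(r)$ commutes with $z_{kc'}(s)$. Choose $l\notin\{i,k\}$. Using
$j\notin\{i,l\}$ in the definition, we see that $z_{ic}(r)$ commutes with
$z_{lc'}$. By (1) it then commutes with $[x_{kl}(s),z_{lc'}]=z_{kc'}(s)$.
\item $z_i(r+s)=z_i(r)z_i(s)$. This follows, using (1), on conjugating
${}^{x_{ij}(r)}z_j=z_i(r)z_j$ by $x_{ij}(s)$.
\item ${}^{x_{ki}(s)}z_i(r)=z_i(r)z_k(sr)$. Choose $j\notin\{i,k\}$, and conjugate
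${}^{x_{ij}(r)}z_j=z_i(r)z_j$ by $x_{ki}(s)$. The right side becomes
$({}^{x_{ki}(s)}z_i(r))z_j$. Since
$x_{ki}(s)x_{ij}(r)=x_{kj}(sr)x_{ij}(r)x_{ki}(s)$, the left side becomes
${}^{x_{kj}(sr)}(z_i(r)z_j)=z_i(r)z_k(sr)z_j$.
\end{enumerate}
By (2) and (3), the assignment $rE_{ic}\mapsto z_{ic}(r)$ extends to a
homomorphism $V\to G^*$. By (1) and (4) it is $\Gamma$-equivariant. Together with
the natural map $\Gamma\to G^*$, it gives a homomorphism $G\to G^*$. The two
homomorphisms are inverse to each other on generators.
\end{proof}

We use the generators $x_{ij}(a)$, $a\in S$, and $z_{ic}$ for $G$. From a word
representing $(A,\gamma)\in G$ we can compute $A$ by multiplying out matrices.
Conversely, from $A\in V$ we can compute a word for $(A,1)$, namely
$\prod_{i,c}z_{ic}(A_{ic})$.

\begin{prop}\label{prop:pair}
The group $G$ and its f.g.\ subgroup $L=\Gamma$ have the following properties.
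\begin{enumerate}
\item[(a)] There is a computable sequence of words $(g_k)_{k\in\omega}$ such
that, for every word $w$, there are at most four $k$ with $g_k\in\la L,w\ra$. In
particular every subgroup $\la L,w\ra$ is proper.
\item[(b)] The ceer $\sim_L$ is precomplete.
\end{enumerate}
\end{prop}

\begin{proof}
For $A\in V$ let $V_A=\Mat_4(R)A$. This is the set of matrices in $V$ whose rows
lie in the left submodule of $R^5$ generated by the four rows of $A$. A
$\Gamma$-invariant subgroup of $V$ is closed under left multiplication by
$rE_{ij}$ for $i\ne j$, and hence by $rE_{ii}=(rE_{ij})E_{ji}$. So $V_A$ is the
least $\Gamma$-invariant subgroup of $V$ containing $A$. Consequently
\begin{equation}\label{eq:subgroup}
\la\Gamma,(A,\gamma)\ra=V_A\rtimes\Gamma\qquad(A\in V,\ \gamma\in\Gamma).
\end{equation}

For (a), let $g_k$ be a word for the matrix in $V$ with first row $v_k$ and all
other rows zero. Now apply \eqref{eq:subgroup} and Theorem~\ref{thm:ring}(2).

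For (b), let $\psi$ be partial computable. When $\psi(x)\conv$, compute the
component $A(x)\in V$ of the word $\psi(x)$. Add a zero row to $A(x)$, apply
Theorem~\ref{thm:ring}(1), and delete the last row of the result. This gives a
computable function $C\colon\omega\to V$ such that, if $\psi(x)\conv$, then
$C(x)=t^nA(x)$ for some $n$. Since $t$ is a unit, $V_{C(x)}=V_{A(x)}$ in that
case. Let $f(x)$ be a word for $(C(x),1)$. By \eqref{eq:subgroup}, $f$ totalizes
$\psi$ modulo $\sim_\Gamma$.
\end{proof}

\begin{thm}\label{thm:hyperbolic}
There is a torsion-free hyperbolic group $H$ with a f.g.\ subgroup $L$ satisfying
\textup{(a)} and \textup{(b)} of Proposition~\ref{prop:pair}.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:fp} and Theorem~\ref{thm:Rips} there are a torsion-free
hyperbolic group $H$ and an epimorphism $\pi\colon H\to G$ with f.g.\ kernel. The
subgroup $L=\pi^{-1}(\Gamma)$ is f.g., and since it contains the kernel,
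\[
\la L,w\ra=\pi^{-1}\bigl(\la\Gamma,\pi(w)\ra\bigr)\qquad(w\in H).
\]
Fix words for the images of the generators of $H$, and for preimages of the
generators of $G$. Then words can be effectively projected to $G$ and lifted to
$H$. Lifting the words $g_k$ gives (a). For (b), project the values of a partial
computable function to $G$, totalize modulo $\sim_\Gamma$, and lift.
\end{proof}

By (a), the ceer $\sim_L$ has more than one class. Lachlan~\cite{Lachlan} proved
that all such precomplete ceers are isomorphic by computable permutations of
$\omega$. So, in view of \cite{Visser}, equality of the subgroups $\la L,w\ra$ is
computably isomorphic to $\beta$-convertibility of closed $\lambda$-terms. By
Bernardi and Sorbi~\cite{BernardiSorbi} it is also universal: for every ceer $E$
there is a computable $f$ with $x\mathrel{E}y\Leftrightarrow f(x)\sim_Lf(y)$.

\section{Escape functions and diagonal noncomputability}

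Properties (a) and (b) determine exactly how hard it is to leave the subgroups
$\la L,w\ra$. The second half of the next proof is a standard device from the
theory of DNC functions; for that theory see Jockusch~\cite{Jockusch}.

\begin{thm}\label{thm:dnc}
Let $H$ be a f.p.\ group with a f.g.\ subgroup $L$ satisfying \textup{(a)} and
\textup{(b)} of Proposition~\ref{prop:pair}. An oracle computes an escape
function for $(H,L)$ if and only if it computes a DNC function.
\end{thm}

\begin{proof}
Let $\alpha$ be an escape function. By (b), let the computable function $f$
totalize $e\mapsto\phi_e(e)$ modulo $\sim_L$. If $\phi_e(e)\conv$, then the word
$\phi_e(e)$ lies in $\la L,f(e)\ra$, while $\alpha(f(e))$ does not. Hence
$\alpha\circ f$ is DNC.

Conversely, let $p$ be DNC. For a word $w$, the set
\[
B_w=\{k: g_k\in\la L,w\ra\}
\]
is c.e.\ uniformly in $w$, and has at most four elements by (a). Identify
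$\omega$ with $\omega^4$ by a computable bijection. For $1\le j\le4$, compute an
index $e(w,j)$ of the following program: on any input, wait until a $j$-th
distinct element is enumerated into $B_w$, and output its $j$-th coordinate. Let
\[
k(w)=\bigl(p(e(w,1)),\dots,p(e(w,4))\bigr).
\]
If $B_w$ has a $j$-th element, then $k(w)$ differs from it in the $j$-th
coordinate. So $k(w)\notin B_w$, and $w\mapsto g_{k(w)}$ is an escape function
computable from~$p$.
\end{proof}

\begin{cor}\label{cor:shpilrain}
There is a torsion-free hyperbolic group $H$ for which there is no partial
algorithm that, given finitely many words generating a proper subgroup of $H$,
outputs a word representing an element outside that subgroup. In particular,
Shpilrain's question has a negative answer.
\end{cor}

\begin{proof}
Take $H$ and $L$ from Theorem~\ref{thm:hyperbolic}, and fix generators of $L$.
Every subgroup $\la L,w\ra$ is proper. So the algorithm, run on these generators
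together with $w$, would halt for every $w$ and compute an escape function. By
Theorem~\ref{thm:dnc} some DNC function would be computable, which is impossible.
\end{proof}

By Arslanov's completeness criterion (see \cite{Soare}), a c.e.\ set that
computes a DNC function is Turing complete. So the corollary remains true for
algorithms with an incomplete c.e.\ oracle. On the other hand, randomness helps:
by (a), if $k$ is chosen uniformly from $\{0,\dots,N-1\}$, then
$g_k\notin\la L,w\ra$ with probability at least $1-4/N$.

The group $G$ of the previous section also yields a result on finding nontrivial
elements. Chiodo's conjecture~\cite{Chiodo} corresponds to the following
statement with $\Gamma$ trivial.

\begin{cor}\label{cor:kernel}
There are a f.p.\ group $\Gamma$ and a computable sequence of finite
presentations of groups $G_w=N_w\rtimes\Gamma$, each extending a fixed
presentation of $\Gamma$, such that every $N_w$ is nontrivial, but no algorithm
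finds from $w$ a word representing a nontrivial element of $N_w$.
\end{cor}

\begin{proof}
Given a word $w$ representing $(A,\gamma)\in G=V\rtimes\Gamma$, add a word for
$(A,1)$ to the relators of $G$. As $V$ is abelian, the normal closure of $(A,1)$
is $V_A$. So we have presented $G_w=N_w\rtimes\Gamma$ with $N_w=V/V_A$, and this
group $N_w$ is nontrivial by Theorem~\ref{thm:ring}(2). A word for a nontrivial
element of $N_w$ represents in $G$ an element of $V\smallsetminus V_A$. By
\eqref{eq:subgroup} this element lies outside $\la\Gamma,w\ra$. An algorithm as
in the statement would thus compute an escape function for $(G,\Gamma)$, contrary
to Proposition~\ref{prop:pair} and Theorem~\ref{thm:dnc}.
\end{proof}

We do not know how to remove $\Gamma$, which is a nontrivial quotient of every
$G_w$. Quotients of $\Gamma$ come from two-sided ideals of $R$, whereas
Lemma~\ref{lem:rank} only controls one-sided submodules.

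It is also natural to ask which oracles solve Shpilrain's problem for all f.p.\
groups at once. By Theorem~\ref{thm:dnc}, such an oracle computes a DNC function.
We do not know whether this condition is sufficient.

\end{document}
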